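# Logarithmic Threshold Law for Nonreciprocity-Dressed Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract**

Nonreciprocal hopping raises the nonlinearity needed to form a soliton in the bulk of a lattice. So far this threshold, $g_n$, has been obtained numerically or from few-mode truncations. Here we determine it rigorously at weak nonreciprocity $\gamma$ for the stacked Su-Schrieffer-Heeger lattice with Kerr nonlinearity, of any fixed width and any nonzero dimerization. An exact identity equates the nonreciprocal drag on a soliton with an umklapp pinning force. It implies that every $\gamma>0$ creates a nonzero threshold, although the reciprocal strip has none. As $\gamma\to0$, we prove that $g_*/|g_n|=\ln(1/\gamma)+3\ln\ln(1/\gamma)+\ln\Lambda+o(1)$. The constant $g_*$ is elementary, and $\Lambda$ is fixed by a Volterra equation and shown to be nonzero. The law covers all stationary states below the band, including multi-hump and complex ones. At the skin boundary, by contrast, solitons exist at a nonlinearity of order $\gamma$, so the edge and bulk scales separate without bound.

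***Introduction***—Lattice solitons balance dispersion against self-focusing. In a reciprocal Kerr chain they exist at arbitrarily small power, whereas in two dimensions they have a threshold [1]. Nonreciprocal hopping [2] changes this picture by pushing waves toward one boundary. The resulting skin solitons and nonlinear skin modes have been computed [3–5] and observed [6], with power thresholds that depend on position and on the hopping asymmetry.

Li *et al.* [7] recently separated these states into skin-mode-assisted solitons (SMASs) at the edge and nonreciprocity-dressed solitons (NRDSs) in the bulk. They located the NRDS threshold $g_n$ numerically and estimated it with two Wannier functions as $g_n\sim\epsilon_\leftarrow$, the dominant effective hopping. Other descriptions include a parabolic fit in two dimensions [5] and a symbolic-regression formula for single-site excitation [8]. These approaches neither exclude broader solitons of lower power nor explain how a threshold emerges from the thresholdless reciprocal chain.

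We answer both questions for the lattice of Ref. [7], taken infinitely long. The mechanism is a competition between nonreciprocity and the Peierls-Nabarro force [9], which is exponentially weak for a broad soliton. For reciprocal lattices this force has been bounded rigorously [10] and computed by formal asymptotics [11]. The related splitting of separatrices is known rigorously for planar area-preserving maps [12,13]. Exponentially narrow pinning regions also occur in other discrete problems [14,15]. Our stationary equation is neither area preserving nor, for several rows, planar, so we give a direct proof. It adapts the formal wavenumber-domain method of Ref. [16] and the use of positivity to control a Stokes constant [12,17].

***Bulk solitons and force balance***—The lattice has cells $n\in\mathbb Z$, rows $y=1,\dots,N_y$ with open ends, and sublattices A and B. The index $j$ runs over the $2N_y$ sites with a given $n$. We write the hoppings of Ref. [7] as $t_x=-t$, $t_y=-\tau$ and $\kappa_{R,L}=-\kappa(1\mp\gamma)$, with $t,\tau,\kappa>0$. For a normalized eigenstate $\psi$ of energy $E$ at nonlinearity $g<0$, set $u=\sqrt{|g|}\,\psi$ and $\mu=-E$. Then $|g|$ equals the power $P=\|u\|^2$, and

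$$
\begin{aligned}
\mu u_{n,\mathrm A}&=t\,u_{n,\mathrm B}+\kappa(1-\gamma)u_{n-1,\mathrm B}+H_yu_{n,\mathrm A}+|u_{n,\mathrm A}|^2u_{n,\mathrm A},\\
\mu u_{n,\mathrm B}&=t\,u_{n,\mathrm A}+\kappa(1+\gamma)u_{n+1,\mathrm A}+H_yu_{n,\mathrm B}+|u_{n,\mathrm B}|^2u_{n,\mathrm B}.
\end{aligned}\tag{1}
$$

Here $(H_yv)_y=\tau(v_{y+1}+v_{y-1})$, and nonlinear terms act site by site. The operator $H_y$ has normalized modes $\chi_l(y)\propto\sin[\pi ly/(N_y+1)]$ with eigenvalues $\epsilon_l=2\tau\cos[\pi l/(N_y+1)]$. The edge of the Bloch spectrum is

$$\mu_0(\gamma)=\sqrt{(t+\kappa)^2-\kappa^2\gamma^2}+\epsilon_1 .$$

A *bulk soliton* is any nonzero square-summable solution of Eq. (1) with real $\mu>\mu_0(\gamma)$, that is, with $E$ below the band. We define $|g_n|$ as the infimum of $P$ over all bulk solitons.

Let $\varphi$ be the unit vector equal to $\chi_1(y)/\sqrt2$ on both sublattices, and define

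$$d=\frac{t\kappa}{2(t+\kappa)},\qquad \eta=\sum_j\varphi_j^4,\qquad \alpha=\sqrt{d/\eta},\qquad g_*=\frac{4\pi^2d}{\eta}.\tag{2}$$

Explicitly, $\eta=1/2$ for $N_y=1$ and $\eta=3/[4(N_y+1)]$ otherwise.

Place site $(n,j)$ at $n+x_j$, with $x_{\mathrm B}=-x_{\mathrm A}=\delta/2$ and $\delta=\kappa/(t+\kappa)$. For a real profile, let $\hat u_j(k)=\sum_nu_{n,j}e^{-ik(n+x_j)}$ for $|k|\le\pi$, and $\hat u_j=0$ otherwise. Its inverse Fourier transform $U_j(x)$ interpolates the lattice values. We write $\int_k=\int dk/2\pi$ and use this measure in all convolutions and wavenumber norms. Every real bulk soliton obeys the exact identity (Appendix A)

$$\gamma\mathcal D=\pi\,\mathrm{Im}\sum_je^{2\pi ix_j}\,\widehat{U_j^4}(2\pi),\qquad
\mathcal D=2\kappa\sum_y\int_k k\,\mathrm{Im}\big[e^{ik(1-\delta)}\hat u_{\mathrm A}\overline{\hat u_{\mathrm B}}\big].\tag{3}$$

The left side is the nonreciprocal drag. The right side is the pinning force, carried entirely by four-wave processes that transfer one reciprocal lattice vector.

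***Phase boundary***—At low power the drag is positive, while the pinning force is exponentially small. This gives the first result.

**Theorem 1.** *There are $c,C,P_0>0$ such that every bulk soliton with $0<\gamma\le1$ and $P\le P_0$ satisfies $\gamma\le Ce^{-c/P}$. Hence $|g_n|>0$ for every $\gamma\in(0,1]$.*

To state the sharp law, let $G_0(k)$ be the Bloch resolvent of the linear lattice at $\gamma=0$ and $\mu=\mu_0(0)$, given in Eq. (A1). Let $f=(f_j)$ vanish outside $[0,\pi]$ and solve

$$f(k)=G_0(k)\,f^{*3}(k)\quad(0<k\le\pi),\qquad f(k)=2\sqrt2\,\pi\alpha\,\varphi+O(k^2),\tag{4}$$

where $f^{*3}$ is the componentwise threefold convolution. Appendix C shows that this Volterra equation has exactly one bounded solution. Set

$$\Theta=\sum_je^{2\pi ix_j}f_j^{*4}(2\pi),\qquad \Lambda=\frac{3\eta|\Theta|}{8\pi^5d^2},\qquad \Gamma(P)=\Lambda\Big(\frac{g_*}{P}\Big)^3e^{-g_*/P}.\tag{5}$$

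**Theorem 2.** *Let $t\ne\kappa$. Then $\Theta$ is real and nonzero, with the sign of $t-\kappa$. For each $\varepsilon\in(0,1)$ and all sufficiently small $P$:*

*(i) there is no bulk soliton of power $P$ if $(1+\varepsilon)\Gamma(P)\le\gamma\le1$;*

*(ii) there are at least two, inequivalent under translations and phase changes, if $0\le\gamma\le(1-\varepsilon)\Gamma(P)$.*

*Consequently, as $\gamma\to0$,*

$$\boxed{\;|g_n|=\frac{g_*}{\ln(1/\gamma)+3\ln\ln(1/\gamma)+\ln\Lambda+o(1)}\;}\tag{6}$$

The proof also identifies the states near the boundary. Up to a phase, each is a single hump $U\simeq\sqrt2\,\alpha h\,\varphi\,\mathrm{sech}[h(x-s)]$ with $h\simeq\pi^2P/g_*$. Its center satisfies

$$\sin2\pi s=-\,\mathrm{sgn}(t-\kappa)\,\frac{\gamma}{\Gamma(P)}+o(1).\tag{7}$$

The two solitons centered on the strong and weak bonds thus move toward each other as $\gamma$ grows. The threshold is reached after each has moved by a quarter of a cell.

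For a single chain, $g_*=4\pi^2t\kappa/(t+\kappa)$. The proofs also apply to the Hatano-Nelson chain with hoppings $1\pm\gamma$. There $d=\eta=\varphi=1$, $x_j=0$, the resolvent is $1/\Delta$ with $\Delta$ as in Eq. (A1), the drag is $\mathcal D=2\int_kk\sin k\,|\hat u|^2$, and $f$ is real and positive. Equation (6) then holds with $g_*=4\pi^2$.

***Edge solitons***—A boundary can absorb the drag without help from lattice pinning.

**Proposition 3.** *On the half strip $n\ge0$, whose edge hosts the skin modes, Eq. (1) has for all small $\gamma>0$ a nonzero, nonnegative solution with $\mu>\mu_0(\gamma)$ and $P\le C\gamma$.*

For powers between $C\gamma$ and $|g_n|$ the bulk therefore supports no soliton, although an edge soliton has already appeared below that range. The ratio of the two scales is $O[\gamma\ln(1/\gamma)]$. These edge states are built on the skin length $1/\gamma$. They differ from the single-cell SMAS whose onset defines $g_s$ in Ref. [7].

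***Discussions and conclusions***—The NRDS boundary leaves the reciprocal limit with infinite slope. It is a depinning line, and its shape cannot follow from a truncation in which $g_n$ is proportional to a hopping that stays finite as $\gamma\to0$. The dimerization matters as well: the pinning constant $\Theta$ vanishes exactly at $t=\kappa$.

Equation (6) is asymptotic, for an infinite strip of fixed width. Its regime requires a soliton many cells long, with binding energy $dh^2$ below the transverse level spacing. For the short, weakly coupled stack simulated in Ref. [7], that means extremely small $\gamma$, so we do not offer Eq. (6) as a fit to those data. We have not treated dynamical stability or the sharp law at $t=\kappa$.

In summary, an exact force balance proves that any nonreciprocity creates a bulk soliton threshold. It also fixes the exponent, power law and prefactor of the critical nonreciprocity at low power.

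---

*Appendix A: Force balance and proof of Theorem 1*—Positive constants $c,C$ depend only on $t,\kappa,\tau,N_y$ and may change from line to line. Profiles are real until the end of Appendix B.

*Resolvent.* The Bloch matrix $H(k)$ consists of $H_y$ and

$$H_{\mathrm{AB}}=e^{ik\delta}[t+\kappa(1-\gamma)e^{-ik}],\qquad H_{\mathrm{BA}}=e^{-ik\delta}[t+\kappa(1+\gamma)e^{ik}].$$

Put $\nu_l=\mu-\epsilon_l$, and define $h>0$ by $\nu_1^2=(t+\kappa)^2-\kappa^2\gamma^2+t\kappa h^2$. On the $l$th transverse mode, $G=(\mu-H)^{-1}$ equals

$$\frac{1}{\nu_l^2-\nu_1^2+t\kappa\Delta}\begin{pmatrix}\nu_l&H_{\mathrm{AB}}\\H_{\mathrm{BA}}&\nu_l\end{pmatrix},\qquad \Delta=h^2+2-2\cos k-2i\gamma\sin k.\tag{A1}$$

For $h\ge1$, $G$ is uniformly bounded, so $\|u\|\le C\|u^3\|\le CP\|u\|$. Small $P$ therefore forces $h<1$.

The choice of $\delta$ gives $H_{\mathrm{AB}},H_{\mathrm{BA}}=t+\kappa+O(k^2+|\gamma|)$, and the blocks with $l\ge2$ are bounded. Hence

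$$|G|\le\frac{C}{h^2+k^2},\qquad d\,\Delta\,G=\varphi\varphi^T+O(h^2+k^2+|\gamma|).\tag{A2}$$

For small $h$ and $|\gamma|\le h^2$, even with complex $\gamma$, it follows that

$$G=\frac{\varphi\varphi^T}{d\,(h^2+k^2-2i\gamma k)}+O(1).\tag{A3}$$

By Poisson summation, Eq. (1) is equivalent to

$$\hat u=G\mathcal N,\qquad \mathcal N_j(k)=\sum_{p=0,\pm1}e^{2\pi ipx_j}\,\widehat{U_j^3}(k+2\pi p),\qquad |k|\le\pi.\tag{A4}$$

*Force balance.* Multiply $(\mu-H)\hat u=\mathcal N$ by $k\hat u^\dagger$, integrate, and take the imaginary part. Only the anti-Hermitian part of $H$ contributes on the left, giving $-\gamma\mathcal D$. By Parseval's identity, the right side is $\frac14\sum_{n,j}(U_j^4)'(n+x_j)$. The transform of $U_j^4$ is continuous and vanishes for $|k|\ge4\pi$. Poisson summation thus leaves only $k=\pm2\pi$, which gives Eq. (3).

*Size estimates.* Let $D=\|k\hat u\|_2$ and $\rho=(\sqrt P\,D)^{1/2}$. We use Carlson's inequality $\|v\|_1^2\le\|v\|_2\|kv\|_2$, which follows from Cauchy-Schwarz with the weight $b^2+k^2$ on optimizing $b$. It gives $\|u\|_\infty\le\rho$. Since $\|(h^2+k^2)\hat u\|_2\ge\max(2hD,\,D^2/\sqrt P)$, Eq. (A2) yields

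$$\|\mathcal N\|_2\le PD,\qquad \|(h^2+k^2)\hat u\|_2\le CPD,\qquad h,\rho\le CP.\tag{A5}$$

In $\mathcal D$, pass to transverse modes and eliminate $\hat u_{\mathrm A}$ by the first row of $(\mu-H)\hat u=\mathcal N$. Do the same for $\hat u_{\mathrm B}$ with the second row, and average the two results:

$$\mathcal D=t\kappa\sum_l\nu_l^{-1}\int_kk\sin k\,|\hat u_l|^2+O(PD^2)\ \ge\ cD^2.\tag{A6}$$

The inequality holds for small $P$, by $k\sin k\ge k^2-k^4/6$ and Eq. (A5).

*Majorant.* The even function $F=\max_j|\hat u_j|/(\alpha\varphi_j)$ satisfies

$$F(k)\le r(k)\sum_pF^{*3}(k+2\pi p),\qquad r=\max_i\sum_j\alpha^2|G_{ij}|\varphi_j^3/\varphi_i.\tag{A7}$$

Always $r\le C/(h^2+k^2)$. If $|\gamma|\le Ch^3$, Eq. (A3) gives the sharper bound $r\le(h^2+k^2)^{-1}+C$.

We use two elementary facts repeatedly. First, $|k|\le|k+2\pi p|$ for $|k|\le\pi$. So the sum over $p$, integrated against a weight increasing in $|k|$, is bounded by one integral over $\mathbb R$. Second, for even $v\ge0$ the transform $\int_k\cosh(\sigma k)\,v=\int_ke^{\sigma k}v$ turns convolutions into products.

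Thus $I(\sigma)=\int_k\cosh(\sigma k)F$ obeys $I''\le CI^3$, with $I(0)\le C\rho$ and $I'(0)=0$. It follows that $I\le C\rho$ for $0\le\sigma\le c/\rho$.

Next let $M(\sigma)=\|e^{\sigma|k|}F\|_2$. Young's inequality and Eq. (A7) give $\|k^2e^{\sigma|k|}F\|_2\le CI^2M$. Hence $M'\le\|ke^{\sigma|k|}F\|_2\le CIM$, and $M\le C\sqrt P\,e^{C\sigma I}$. Also $|\widehat{U_j^4}(2\pi)|\le Ce^{-2\pi\sigma}I^2M^2$. Equations (3) and (A6), with $D^2=\rho^4/P$, now give

$$\gamma\le CP^2\rho^{-4}I(\sigma)^2\,e^{C\sigma I(\sigma)-2\pi\sigma}\qquad(\sigma\ge0).\tag{A8}$$

Taking $\sigma=c/\rho$ yields

$$\gamma\le Ce^{-c/\rho}.\tag{A9}$$

Since $\rho\le CP$, Theorem 1 follows. ∎

*Appendix B: Reduction to a single hump*—Write $U(x)=\alpha hV(X)$ with $X=h(x-s)$, and put $\beta=\gamma/h$. Let $Q=\sqrt2\,\mathrm{sech}X$ and $K=(1-\partial_X^2)^{-1}$. Then $Q=KQ^3$, $\|Q\|^2=4$ and $\|Q'\|^2=4/3$. For $|\beta|\le h$, Eq. (A4) becomes

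$$V=\eta^{-1}\varphi\,(1-\partial_X^2-2\beta\partial_X)^{-1}\varphi^TV^3+\mathcal R\,V^3.\tag{B1}$$

The real linear operator $\mathcal R$ has norm $O(h^2)$ on the Sobolev space $H^2(\mathbb R)$. To see this, let $\xi=k/h$ and note that $\mathcal R$ has three parts:

- The remainder in Eq. (A3) contributes $O(h^2)$.
- Removing the cutoff $|\xi|\le\pi/h$ costs $O(h^2)$.
- The terms $p=\pm1$ involve only frequencies $|\xi|\ge\pi/h$ of $V^3$. Their $L^2$ norm is at most $h^2\|V^3\|_{H^2}$, and $|h^2G|\le C/(1+\xi^2)$ restores two derivatives.

By Cauchy's estimate, $\|\partial_\beta\mathcal R\|=O(h)$ for $|\beta|\le h/2$.

**Lemma 1.** *For small $h$ and every $s$, Eq. (B1) has a unique solution $(V,\beta)$ with $V$ in a fixed small $H^2$ neighborhood of $\varphi Q$, $\langle V,\varphi Q'\rangle=0$ and $|\beta|\le h/2$. It is continuous in $(h,s)$, and*

$$\|V-\varphi Q\|_{H^2}\le Ch^2,\qquad |\gamma|\le Ch^3,\qquad P=g_*h/\pi^2+O(h^3).\tag{B2}$$

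*Proof.* Without $\mathcal R$, the linearization at $(\varphi Q,0)$ is

$$(v,\beta)\mapsto v-3\eta^{-1}\varphi K\Big[Q^2\sum_j\varphi_j^3v_j\Big]-2\beta\varphi KQ',\qquad v\perp\varphi Q'.$$

It is Fredholm of index zero. A kernel element has $v=\varphi\omega$ with $(1-\partial_X^2-3Q^2)\omega=2\beta Q'$. The operator on the left is self-adjoint with kernel spanned by $Q'$. So $\beta=0$, and then $\omega=0$.

The linearization is therefore invertible. Newton's map with this fixed inverse is a uniform contraction on the stated set. It moves $(\varphi Q,0)$ by $O(h^2)$, so it preserves a ball of radius $Ch^2$. It is also continuous in $(h,s)$. This proves the claims, since $P=\alpha^2h\|V\|^2$. ∎

**Lemma 2.** *For small $P$, every bulk soliton with $e^{-1.05g_*/P}\le\gamma\le1$ belongs, up to a phase, to the family of Lemma 1.*

*Proof.* Take any sequence of such solitons with $P\to0$. We pass to subsequences freely.

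*Step 1: $h$ is comparable to $P$.* Equation (A9) gives $\rho\ge cP$, so $D\ge cP^{3/2}$. Since $D^2\le\sqrt P\,\|k^2\hat u\|_2\le CP\|u\|_\infty^2$, we get $\|u\|_\infty\ge cP$.

Center $P^{-1}U(x)$ at the largest site and rescale $x$ by $P$. By Eq. (A5), the resulting functions are bounded in $H^2$ and have a nonzero weak limit $\tilde V$. Let $h/P\to b$. Multiply Eq. (A4) by $d\,\Delta$ and use Eq. (A2), noting that $\gamma/P^2\to0$ by Theorem 1. This gives

$$d\,(b^2-\partial^2)\tilde V=\varphi\varphi^T\tilde V^3 .$$

So $\tilde V$ is $\varphi$ times a scalar function. For $b=0$, the first integral of the scalar equation excludes a nonzero $H^2$ solution. Hence $h\ge cP$. In particular, $\gamma\le h^3$ eventually, and $V$ is bounded in $H^2$.

*Step 2: splitting into humps.* Let $W=\varphi^TV$. By Eq. (B1), $V-\varphi W\to0$ and $W-KW^3\to0$ in $H^2$.

If $\|W\|_\infty\to0$, then $W\to0$ in $H^2$. Otherwise, translate to the maximum of $|W|$. The weak limit is a nonzero solution, hence a translate of $\pm Q$. Subtract it. The remainder tends to zero locally uniformly, so the cross terms in the cube vanish in $L^2$ and the remainder satisfies the same asymptotic equation.

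Each subtraction lowers $\|W\|^2$ by $4$ and $\|W'\|^2$ by $4/3$, up to $o(1)$. The process stops after $m\ge1$ steps, and

$$\|W\|^2\to4m,\qquad \|W'\|^2\to4m/3,\qquad P/h\to mg_*/\pi^2 .$$

*Step 3: $m=1$.* Carlson's inequality gives $I(0)^2\le h^2[4m/\sqrt3+o(1)]$. The sharper bound on $r$ and $I'^2\le II''$ give

$$I''\le I^3+C(I^3)''\le I^3+CI^2I''.$$

So $I''\le[1+o(1)]I^3$ as long as $I=O(h)$. The solution of $z''=z^3$ starting from rest at $z_0$ blows up at

$$\frac{\sqrt2}{z_0}\int_1^\infty\frac{dz}{\sqrt{z^4-1}}=\frac{1.854\ldots}{z_0}.$$

For $z_0=h(4m/\sqrt3)^{1/2}$, this exceeds $1.21/(\sqrt m\,h)$. By comparison, $I=O(h)$ at $\sigma=1.2/(\sqrt m\,h)$. Equation (A8) then gives

$$\gamma\le\exp\Big\{-\Big[\frac{2.4\sqrt m}{\pi}+o(1)\Big]\frac{g_*}{P}\Big\}.$$

For $m\ge2$ the coefficient $2.4\sqrt m/\pi$ exceeds $1.08$, contrary to the hypothesis. Hence $m=1$, and $V\to\pm\varphi Q$ after translation. A shift of size $o(1)$ in $X$ enforces the orthogonality condition, and Lemma 1 applies.

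*Complex profiles.* Regard $u_j$ as a pair of real sequences, and let $|\hat u_j|$ be the Euclidean norm of their two transforms. Replace $U^3$ by $|U|^2U$ and $U^4$ by $|U|^4$, and sum $\mathcal D$ over both components. Appendix A and Steps 1–3 are then unchanged, except that the limiting humps are $e^{i\theta}Q$. So Theorem 1 holds for complex profiles.

In the present lemma, choose the phase so that $V\to\varphi Q$ and $v=\mathrm{Im}\,V$ is orthogonal to $\varphi Q$. By Eq. (B1), $v$ is annihilated by a linear operator that converges in norm to

$$v\mapsto v-\eta^{-1}\varphi K\Big[Q^2\sum_j\varphi_j^3v_j\Big].$$

This Fredholm operator has kernel spanned by $\varphi Q$, so it is bounded below on the orthogonal complement. Thus $v=0$ eventually. ∎

*Appendix C: Fourier tail of the soliton*—We now work on the family of Lemma 1. Put

$$\sigma_*=\frac{\pi}{2h},\qquad q(k)=\sqrt2\,\pi\,\mathrm{sech}(\sigma_*k),\qquad e^{iks}\hat u_j=\alpha\varphi_j\,(q+w_j)\quad(k\in\mathbb R).$$

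The function $q$ is the transform of $hQ(hx)$, so $(h^2+k^2)q=q^{*3}$.

**Lemma 3.** *Uniformly in $s$, $|w_j(k)|\le C(h^2+k^2)e^{-\sigma_*|k|}$ for $|k|\le\pi$.*

*Proof.* Let $J=\max_j|w_j|$ and $\Xi=(q+J)^{*3}-q^{*3}$. Subtract the equation for $q$ from Eq. (A4), using Eq. (A3) and $|\gamma|\le Ch^3$:

$$J(k)\le\mathbf 1_{|k|\le\pi}\Big[\frac1{h^2+k^2}+C\Big]\sum_p\Xi(k+2\pi p)+C(h^2+k^2)e^{-\sigma_*|k|}.\tag{C1}$$

The last term covers three contributions:

- the $O(1)$ part of $G$ acting on $q^{*3}$;
- the range $|k|>\pi$, where $J=q$;
- the terms $q^{*3}(k\pm2\pi)$, because $e^{-2\sigma_*(\pi-|k|)}\le C(h^2+k^2)^2$ for $|k|\le\pi$.

*Integral bound.* For $0\le\sigma<\sigma_*$, set $\lambda=\sigma_*-\sigma$ and

$$Y=\int_k\cosh(\sigma k)J,\qquad a=\int_k\cosh(\sigma k)\,q=\frac{\sqrt2\,h}{\sin h\lambda}.$$

We have $2\lambda^{-2}\le a^2\le2\lambda^{-2}+2h^2$ and $h\lambda\le\pi/2$. Also $a'\le C\lambda^{-2}$ and $a''\le C\lambda^{-3}$. Integrating Eq. (C1) against $k^2\cosh\sigma k$ gives

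$$Y''\le\Pi+C\,\Pi''+C\lambda^{-5},\qquad \Pi=(a+Y)^3-a^3 .$$

Suppose $Y\le a/10$. Then $\Pi\le3.31a^2Y$, and $Y'^2\le YY''$ gives $\Pi''\le C(\lambda^{-2}Y''+\lambda^{-4}Y)$. For $\lambda\ge\lambda_0$, with $\lambda_0$ a large constant, we conclude that

$$Y''\le4a^2Y+C_1\lambda^{-5},$$

where $C_1$ does not depend on $\lambda_0$. Moreover, $Y'(0)=0$, and $Y(0)\le Ch^3$ by Eq. (B2).

The function $Z=C_2\lambda^{-3}e^{3h\sigma}$ satisfies

$$Z''\ge(12\lambda^{-2}+9h^2)Z\ge4a^2Z+4C_2\lambda^{-5}.$$

Choose $C_2\ge C_1$ with $Z(0)>Y(0)$. Then enlarge $\lambda_0$ so that $Z<a/10$ for $\lambda\ge\lambda_0$, which is possible because $e^{3h\sigma}\le e^{3\pi/2}$. Comparison and continuity in $\sigma$ give

$$Y\le C\lambda^{-3}\qquad(\lambda_0\le\lambda\le\sigma_*),\tag{C2}$$

with $C$ independent of $\lambda_0$.

*Pointwise bound.* Let $S=\sup_ke^{(\sigma_*-\lambda_0)|k|}J(k)$. It is finite because $u^3$ is summable, which makes $\hat u$ bounded. Given $|k|\le\pi$, choose $\lambda=\max\{\lambda_0,(h+|k|)^{-1}\}$. Then $(\lambda-\lambda_0)|k|\le1$, and the bracket in Eq. (C1) is at most $C\lambda^2$.

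In each convolution in $\Xi$, bound one factor in the weighted supremum norm, using $q$ whenever it is present. Bound the other two in the weighted $L^1$ norm. By Eq. (C2),

$$\sup_{k'}e^{(\sigma_*-\lambda)|k'|}\,\Xi(k')\le C(aY+Y^2+SY^2)\le C(\lambda^{-4}+S\lambda^{-6}).$$

Hence

$$e^{(\sigma_*-\lambda_0)|k|}J(k)\le C\lambda^{-2}+CS\lambda^{-4}+C(h^2+k^2).$$

For $|k|>\pi$, the left side is bounded by a constant. Fixing $\lambda_0$ large enough therefore gives $S\le C$. Since $\lambda^{-1}\le h+|k|$, the lemma follows. ∎

**Lemma 4.** *Equation (4) has a unique bounded solution. Uniformly in $s$, as $h\to0$,*

$$\widehat{U_j^4}(2\pi)=e^{-\pi^2/h-2\pi is}\big[f_j^{*4}(2\pi)+o(1)\big].\tag{C3}$$

*Proof.* Take any sequence with $h\to0$ and arbitrary $s$, and let $f^h=e^{(\sigma_*+is)k}\hat u$. By Lemma 3, $f^h$ is uniformly bounded and is $O(e^{-2\sigma_*|k|})$ for $k<0$. For each fixed $k\in(0,\pi)$,

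$$\frac{f_j^h(k)}{\alpha\varphi_j}=2\sqrt2\,\pi+O(k^2)+o(1),\qquad f^h(k)=G_0(k)\,(\mathbf 1_{[0,\pi]}f^h)^{*3}(k)+o(1).$$

The terms $p=\pm1$ in Eq. (A4) have dropped out, since after weighting they are $O(e^{-2\sigma_*(\pi-k)})$.

Let $e(k)$ be the limit superior of $\max_j|f_j^h-f_j^{h'}|/(\alpha\varphi_j)$ as both indices run to infinity along the sequence. Then $e\le Ck^2$. Since $3(2\sqrt2\,\pi)^2/(2\pi)^2=6$, dominated convergence gives

$$e(k)\le\Big(\frac6{k^2}+C\Big)\int_0^k(k-k')\,e(k')\,dk'.$$

If $e\le M_0k^2$ on $(0,k_0]$, this improves the bound to $(\frac12+Ck_0^2)M_0k^2$. So $e=0$ on a short interval, and Gronwall's inequality gives $e=0$ on $(0,\pi)$.

Thus $f^h$ converges pointwise to a solution of Eq. (4). The same inequality, applied to the difference of two solutions, proves uniqueness. Finally, $\widehat{U_j^4}(2\pi)=e^{-2\pi(\sigma_*+is)}(f_j^h)^{*4}(2\pi)$, and dominated convergence gives Eq. (C3). ∎

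*Appendix D: Pinning constant and proof of Theorem 2*—It remains to show that the leading pinning force does not cancel between the sublattices.

**Lemma 5.** *$\Theta$ is real and has the sign of $t-\kappa$.*

*Proof.* At $\gamma=0$ we have $H_{\mathrm{BA}}=\overline{H_{\mathrm{AB}}}$, so uniqueness gives $f_{\mathrm A}=\overline{f_{\mathrm B}}$. Set $z_y=e^{ik\delta/2}f_{\mathrm B,y}$. Then

$$\Theta=2\sum_y\mathrm{Re}\,z_y^{*4}(2\pi),\qquad [\mu_0(0)-\mathcal H_k]z=z^{*3},\qquad \mathcal H_kz=(t+\kappa e^{ik})\bar z+H_yz .$$

The real-linear operator $\mathcal H_k$ is symmetric, with eigenvalues $\epsilon_l\pm|t+\kappa e^{ik}|$. They lie below $\mu_0(0)$ for $0<k\le\pi$.

Assume $t>\kappa$. Let $\mathcal C_k$ be the open convex cone of vectors with $z_y\ne0$ and $0<\arg z_y<k/4$ for all $y$. For large $b>0$, the operator $\mathcal H_k+b$ preserves the closure of $\mathcal C_k$. Indeed, $H_y$ has nonnegative entries, and the remaining part acts on the two boundary rays as

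$$1\mapsto b+t+\kappa e^{ik},\qquad e^{ik/4}\mapsto e^{ik/4}\Big[b+(t+\kappa)\cos\frac k2-i(t-\kappa)\sin\frac k2\Big].$$

Both images lie in the closed sector. For large $b$, the series

$$[\mu_0(0)-\mathcal H_k]^{-1}=\sum_{n\ge0}\frac{(\mathcal H_k+b)^n}{[\mu_0(0)+b]^{n+1}}$$

converges. Its first term is a positive multiple of the identity, so it maps $\mathcal C_k$ into itself.

For small $k$, we have $\arg z_y=k\delta/2+O(k^2)$ with $0<\delta<1/2$. So $z(k)\in\mathcal C_k$. Suppose this first fails at $k_1\le\pi$. Arguments add under multiplication and wavenumbers add under convolution, so $z^{*3}(k_1)\in\mathcal C_{k_1}$. Applying the resolvent gives $z(k_1)\in\mathcal C_{k_1}$, a contradiction.

The integrand of $z_y^{*4}(2\pi)$ therefore has argument in $(0,\pi/2)$, and $\Theta>0$.

Exchanging $t$ and $\kappa$ sends $\delta\to1-\delta$ and exchanges $H_{\mathrm{AB}}$ with $H_{\mathrm{BA}}$. It thus exchanges $f_{\mathrm A}$ with $f_{\mathrm B}$, and reverses the sign of $\Theta=2\,\mathrm{Re}\sum_ye^{i\pi\delta}f_{\mathrm B,y}^{*4}(2\pi)$. ∎

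*Proof of Theorem 2.* On the family of Lemma 1, Eqs. (A6) and (B2) give

$$\mathcal D=2dD^2[1+o(1)]=\frac{8d^2}{3\eta}h^3[1+o(1)].$$

Insert this and Eq. (C3) into Eq. (3). Uniformly in $s$,

$$\gamma(h,s)=-\frac{3\pi\eta\Theta}{8d^2}\,h^{-3}e^{-\pi^2/h}\,[\sin2\pi s+o(1)].\tag{D1}$$

By Eq. (B2), $\pi^2/h=g_*/P+O(h)$. So Eq. (D1) is Eq. (7).

(i) If $\gamma\ge(1+\varepsilon)\Gamma(P)$, Lemma 2 places any soliton of power $P$ on the family. This contradicts Eq. (7).

(ii) Let $h_0=\pi^2P/g_*$, and consider the rectangle $|h-h_0|\le h_0^{5/2}$, $|s|\le1/4$. By Eq. (B2), $P(h,s)-P$ has opposite signs on the two sides where $h$ is constant. Throughout the rectangle, $\pi^2/h=\pi^2/h_0+o(1)$. So by Eq. (D1), $\gamma(h,s)-\gamma$ has opposite signs on the sides $s=\pm1/4$. The Poincaré-Miranda theorem gives a common zero in the interior.

The rectangle with $1/4\le s\le3/4$ gives a second solution. The orthogonality condition in Lemma 1 fixes the center of a hump uniquely, so the two solutions are inequivalent.

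Finally, $\Gamma$ is increasing for small $P$. Statements (i) and (ii), with Theorem 1, imply $|g_n|\to0$ and $\Gamma(|g_n|)=\gamma[1+o(1)]$. Taking logarithms gives Eq. (6). ∎

*Appendix E: Edge solitons*—We use the imaginary gauge transformation [2,5] $u_{n,j}=\zeta^n\phi_{n,j}$, with $\zeta=\sqrt{(1-\gamma)/(1+\gamma)}$. On the half strip, Eq. (1) becomes

$$(\mu-\tilde H)\phi=\zeta^{2n}\phi^3 .$$

Here $\tilde H$ is symmetric, with intercell hopping $\tilde\kappa=\kappa\sqrt{1-\gamma^2}$ and norm at most $\tilde\mu=t+\tilde\kappa+\epsilon_1$. Take $\mu=\mu_0(\gamma)+\gamma^2$, so that $\gamma^2\le\mu-\tilde\mu\le C\gamma^2$.

Minimize $\mathcal E(\phi)=\langle\phi,(\mu-\tilde H)\phi\rangle$ subject to $\sum\zeta^{2n}\phi_{n,j}^4=1$. We have $\mathcal E\ge\gamma^2\|\phi\|^2$, and the constraint is weakly continuous because $\zeta^{2n}\to0$. So a minimizer exists, and it can be taken nonnegative. If $\mathcal E_0$ is the minimum, then $u=\sqrt{\mathcal E_0}\,\zeta^n\phi$ solves Eq. (1), with

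$$P\le\mathcal E_0\|\phi\|^2\le\mathcal E_0^2/\gamma^2 .$$

Now use the trial function $\varphi_j\theta(\gamma n)$, where $\theta$ is a smooth bump supported in $(0,1)$. It has $\mathcal E\le C\gamma$, and its constraint sum is at least $c/\gamma$. After normalization, $\mathcal E_0\le C\gamma^{3/2}$. Hence $P\le C\gamma$, which proves Proposition 3. ∎
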